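\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\dD}{{\mathcal D}}
\newcommand{\fF}{{\mathcal F}}
\newcommand{\iI}{{\mathcal I}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Symmetric decompositions and plane sectors]
{Symmetric decompositions, uniform triangulations and plane sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Athanasiadis and Tzanaki found conditions under which the subdivision
operator of a uniform triangulation produces polynomials with
nonnegative, real-rooted and interlacing symmetric decompositions. This
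paper gives a short, self-contained proof of their theorem, in which all
polynomials are evaluated at one nonreal point and the arguments of the
values are compared. A single chain of inequalities yields both the
real-rootedness and the interlacing, the latter under a weaker
hypothesis. A degenerate case in which the original statement needs
correction is also identified.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many sequences in combinatorics are unimodal because their generating
polynomials have only real roots~\cite{Bra15}. More can be said when the
coefficients are symmetric, and so it is useful to break a polynomial
into symmetric pieces~\cite{BS21, Stap09}. Let $\RR_n[x]$ be the space of
real polynomials of degree at most $n$ and set $\iI_n(p) = x^n p(1/x)$.
For each $p \in \RR_n[x]$ there is exactly one pair $a \in \RR_n[x]$,
$b \in \RR_{n-1}[x]$ with
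\[ p = a + xb, \qquad \iI_n(a) = a, \qquad \iI_{n-1}(b) = b. \]
This \emph{symmetric decomposition} of $p$ with respect to $n$ is called
\emph{nonnegative} if $a$ and $b$ have nonnegative coefficients,
\emph{real-rooted} if both are real-rooted, and \emph{interlacing} if,
moreover, $b$ interlaces $a$.

Triangulations supply many examples. Brenti and Welker~\cite{BW08} showed
that barycentric subdivision turns $h$-polynomials with nonnegative
coefficients into real-rooted ones, and Br\"and\'en and Solus
\cite[Theorem~2.13]{BS21} gave inequalities under which the result has a
real-rooted symmetric decomposition. Athanasiadis~\cite{Ath22} extended
the first theorem to uniform triangulations, whose effect on
$h$-polynomials is described by an operator $\dD_{\fF,n}$ (definitions
are given in Sections~\ref{sec:pre} and~\ref{sec:uniform}). Athanasiadis
and Tzanaki then extended the second, as follows. Throughout, for $n \ge
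1$ and $h = c_0 + c_1 x + \cdots + c_n x^n$ we write
\[ L_i = c_0 + c_1 + \cdots + c_i, \qquad
   R_i = c_n + c_{n-1} + \cdots + c_{n-i}. \]

\begin{theorem} \label{thm:AT}
{\rm (\cite[Theorem~4.1]{AT21})}
Suppose that the feasible $f$-triangle $\fF$ has the strong interlacing
property with respect to $n$ and that $c_0, c_1,\dots,c_n \ge 0$.
\begin{itemize}
\item[{\rm (a)}]
If $L_i \le R_i$ for $0 \le i \le \lfloor n/2 \rfloor$, then the
symmetric decomposition of $\dD_{\fF,n}(h)$ with respect to $n$ is
nonnegative and real-rooted. It is interlacing if, in addition,
\begin{equation} \label{eq:c-a}
c_i c_{n-j} \le c_j c_{n-i} \qquad (0 \le i < j \le n).
\end{equation}

\item[{\rm (b)}]
If $c_n = 0$ and $L_i \ge R_i$ for $1 \le i \le \lfloor n/2 \rfloor$,
then the symmetric decomposition of $\dD_{\fF,n}(h)$ with respect to
$n-1$ is nonnegative and real-rooted. It is interlacing if, in addition,
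\begin{equation} \label{eq:c-b}
c_i c_{n-j} \ge c_j c_{n-i} \qquad (1 \le i < j \le n-1).
\end{equation}
\end{itemize}
\end{theorem}

In~\cite{AT21}, inequalities (\ref{eq:c-a}) and (\ref{eq:c-b}) are listed
only for $j = i+1$. This is an equivalent requirement, except possibly
when $c_k = c_{n-k} = 0$ for some $0 < k < n$. In that case the printed
statement can fail (Example~\ref{ex:gap}). The form given above is the
one which the proof in~\cite{AT21} establishes and its applications use.

That proof is, to our knowledge, the only one available; later work
\cite{AW24, LM26, MW24} studies when the hypotheses, or related
positivity conditions, hold. It takes the interlacing of two sequences of
polynomials from the proof of \cite[Theorem~6.1]{Ath22}. It then
constructs two auxiliary interlacing sequences of linear polynomials and
applies a theorem on sums of products of interlacing sequences to each
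\cite[Lemma~7.8.3]{Bra15}. Finally, it passes through two
characterizations of interlacing, \cite[Lemma~7.8.4]{Bra15} and
\cite[Theorem~2.6]{BS21}.

The proof given here needs none of these results. We fix a point $z$ in
the upper half-plane and use the fact that nonzero vectors in a plane
sector of opening less than $\pi$ have a nonzero sum in the same sector.
One chain of inequalities between arguments, (\ref{eq:chain}) below, then
shows both that $a$ is real-rooted and that $b$ interlaces it. It also
proves more: for interlacing, the ratios $L_i/R_i$ of partial sums need
to be monotone, but the ratios $c_i/c_{n-i}$ need not. We retain from
\cite{Ath22} the recurrence for $\dD_{\fF,n}(x^k)$ and the pattern of the
induction based on it, and from \cite{AT21} the formulas for $a$ and $b$
and the reduction of (b) to (a). All of these are proved again below. The
only result we quote is the Dehn--Sommerville relation for balls.

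Section~\ref{sec:pre} relates interlacing to sectors, and
Section~\ref{sec:uniform} applies this to uniform triangulations.
Section~\ref{sec:main} states and proves the stronger form of
Theorem~\ref{thm:AT}. Section~\ref{sec:rem} compares the hypotheses by
examples.

\section{Preliminaries}
\label{sec:pre}

This section contains the two elementary facts about complex numbers on
which the proof rests. We denote by $\HH$ the open upper half-plane and
take $\arg z \in (0,\pi)$ for $z \in \HH$. For nonreal $z$,
\[ K(z) = \{ \lambda + \mu z : \lambda, \mu \ge 0 \} \]
is the sector bounded by the rays through $1$ and $z$.

\subsection{Polynomials}
Let $f, g$ be real-rooted polynomials with nonnegative coefficients and
roots $\xi_1 \ge \xi_2 \ge \cdots$ and $\eta_1 \ge \eta_2 \ge \cdots$,
respectively. We say that $f$ \emph{interlaces} $g$, and write $f \prec
g$, if all these roots fit into the chain $\eta_1 \ge \xi_1 \ge \eta_2
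\ge \xi_2 \ge \cdots$. As usual, $0$ counts as real-rooted, and $0 \prec
f \prec 0$. The following lemma is a version of the classical
Hermite--Biehler theorem \cite[Theorem~6.3.4]{RS02}.

\begin{lemma} \label{lem:HB}
For nonzero $f, g$ as above, $f \prec g$ if and only if $g(z)/f(z) \in
K(z)$ for every $z \in \HH$.
\end{lemma}

\begin{proof}
The function $\delta(z) = \sum_i \arg(z-\eta_i) - \sum_i \arg(z-\xi_i)$
is a continuous argument of $g(z)/f(z)$ on $\HH$. All roots are
nonpositive. Thus, if $f \prec g$, then $\delta(z)$ is an alternating sum
of a weakly decreasing sequence in $[0, \arg z]$, and so it lies in this
interval.

Conversely, the condition forces $\delta$ to take its values in the union
of the intervals $[2k\pi, (2k+1)\pi]$. Since $\HH$ is connected and
$\delta(z) \to 0$ as $z \to 1$, we have $0 \le \delta \le \pi$. Letting
$z$ tend to a real number $r$ which is not a root of $fg$, we get $0 \le
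\#\{i : \eta_i > r\} - \#\{i : \xi_i > r\} \le 1$. This means that $f
\prec g$.
\end{proof}

\subsection{Sectors}
We regard every real number as an argument of $0$. A sector of opening
less than $\pi$ is a convex cone which contains no line. In other words:
\begin{itemize}
\item[(S)]
\emph{If finitely many complex numbers have arguments in an interval of
length less than $\pi$, then so does their sum, and the sum is zero only
if every summand is zero.}
\end{itemize}

Let $z \in \HH$ and $\varphi = \arg z$. We call a sequence $(u_0,
u_1,\dots,u_m)$ of complex numbers a \emph{$z$-fan} if its terms have
arguments
\[ \alpha_0 \le \alpha_1 \le \cdots \le \alpha_m \le \alpha_0 + \varphi. \]
The next lemma is the pointwise form of a well-known way to generate
interlacing sequences; see \cite[Section~7.8]{Bra15} and~\cite{SV15}.

\begin{lemma} \label{lem:slide}
If $(u_0,\dots,u_m)$ is a $z$-fan with some nonzero term, then the
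numbers
\[ v_k = u_k + \cdots + u_m + z(u_0 + \cdots + u_{k-1})
   \qquad (0 \le k \le m) \]
are nonzero and form a $z$-fan.
\end{lemma}

\begin{proof}
Set $u_{m+1+i} = zu_i$ and $\alpha_{m+1+i} = \alpha_i + \varphi$ for $0
\le i \le m$, and let $v_{m+1} = zv_0$. Then the $\alpha_i$ weakly
increase and $v_k = u_k + \cdots + u_{k+m}$. By (S), $v_k$ is nonzero and
has an argument $\gamma_k \in [\alpha_k, \alpha_{k+m}]$. In particular,
$\gamma_{m+1} = \gamma_0 + \varphi$.

For $k \le m$, both $\gamma_k$ and $\gamma_{k+1}$ lie in $[\alpha_k,
\alpha_k + \varphi]$. Take coordinates along the two rays which bound
this sector. The step from $v_k$ to $v_{k+1} = v_k - u_k + zu_k$ weakly
lowers the first coordinate and weakly raises the second. Hence $\gamma_k
\le \gamma_{k+1}$.
\end{proof}

\section{Uniform triangulations and their operators}
\label{sec:uniform}

This section recalls the setting of~\cite{Ath22} and shows that the
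strong interlacing property produces fans. The \emph{$h$-polynomial} of
an $(m-1)$-dimensional simplicial complex $\Delta$ is
\[ h(\Delta, x) = \sum_{G \in \Delta} x^{|G|} (1-x)^{m-|G|}. \]
An \emph{$f$-triangle} of size $d$ is an array $\fF = (f_\fF(i,j))_{0 \le
i \le j \le d}$. A triangulation of $\Delta$ is \emph{$\fF$-uniform} if
it divides every $j$-vertex face of $\Delta$ into a complex with
$f_\fF(i,j)$ faces of cardinality $i$, for all $i \le j$. The triangle is
\emph{feasible} if all simplices with at most $d$ vertices have such
triangulations.

We fix a feasible $\fF$ of size at least $n$. For $0 \le m \le n$, let
$\Gamma_m$ be an $\fF$-uniform triangulation of the simplex with $m$
vertices. Let $h^\circ(\Gamma_m, x)$ be the part of the sum defining
$h(\Gamma_m, x)$ which comes from interior faces, with
$h^\circ(\Gamma_0, x) = 1$. The Dehn--Sommerville relation for balls
\cite[Lemma~6.2]{Sta87} (see also \cite[Proposition~2.1]{Ath22}) states
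that
\begin{equation} \label{eq:DS}
h^\circ(\Gamma_m, x) = x^m h(\Gamma_m, 1/x).
\end{equation}
The \emph{subdivision operator} $\dD_m = \dD_{\fF,m}$ is the linear map
on $\RR_m[x]$ given by
\begin{equation} \label{eq:D}
\dD_m \left( x^j (1-x)^{m-j} \right) = (1-x)^{m-j} \,
h^\circ(\Gamma_j, x) \qquad (0 \le j \le m).
\end{equation}
Each face of an $\fF$-uniform triangulation $\Delta'$ of $\Delta$ is
interior to exactly one face of $\Delta$, so $\dD_m(h(\Delta,x)) =
h(\Delta',x)$. We set $p_{m,k} = \dD_m(x^k)$ for $0 \le k \le m$ and, for
$m \ge 1$,
\[ p_{m-1,m} = \theta_m = h(\Gamma_m, x) - h(\partial\Gamma_m, x). \]

\begin{definition} \label{def:strong}
{\rm (\cite[Definition~3.2]{AT21})}
The triangle $\fF$ has the strong interlacing property with respect to
$n$ if
\begin{itemize}
\item[{\rm (i)}]
$h(\Gamma_m, x)$ is real-rooted for $2 \le m < n$, and
\item[{\rm (ii)}]
for $2 \le m \le n$, either $\theta_m = 0$, or $\theta_m$ is real-rooted
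of degree $m-1$, has nonnegative coefficients and satisfies
$h(\Gamma_{m-1}, x) \prec \theta_m$.
\end{itemize}
\end{definition}

The following identities are due to Athanasiadis~\cite{Ath22}.

\begin{lemma} \label{lem:id}
For $1 \le m \le n$ and $0 \le k \le m$,
\begin{gather}
p_{m,k} = \sum_{i=k}^m p_{m-1,i} + x \sum_{i=0}^{k-1} p_{m-1,i},
\label{eq:rec} \\
\iI_m(p_{m,k}) = p_{m,m-k}, \qquad \iI_m(\theta_m) = \theta_m.
\label{eq:sym}
\end{gather}
\end{lemma}

\begin{proof}
The simplex and its boundary have $h$-polynomials $1$ and $1 + x + \cdots
+ x^{m-1}$. Hence $h(\Gamma_m, x) = p_{m,0}$ and $h(\partial\Gamma_m, x)
= e$, where $e = \sum_{i<m} p_{m-1,i}$. This is (\ref{eq:rec}) for $k=0$.
By (\ref{eq:D}) we have $\dD_m((1-x)q) = (1-x)\dD_{m-1}(q)$ for $q \in
\RR_{m-1}[x]$. Thus
\begin{equation} \label{eq:step}
p_{m,k+1} = p_{m,k} + (x-1) p_{m-1,k} \qquad (0 \le k < m),
\end{equation}
and (\ref{eq:rec}) follows for all $k$.

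The first identity in (\ref{eq:sym}) is (\ref{eq:DS}) when $k=0$. It
follows in general by induction on $m$ and $k$, since applying $\iI_m$ to
(\ref{eq:step}) gives $\iI_m(p_{m,k+1}) = p_{m,m-k} - (x-1)
p_{m-1,m-1-k} = p_{m,m-k-1}$. Finally, $\iI_m$ maps $e$ to $xe$ and
$p_{m,0} = e + \theta_m$ to $p_{m,m} = xe + \theta_m$, so it fixes
$\theta_m$.
\end{proof}

The next statement takes the place of \cite[Theorem~6.1]{Ath22} and its
proof.

\begin{proposition} \label{prop:fan}
Suppose that $\fF$ has the strong interlacing property with respect to
$n$. For $1 \le m \le n$, the polynomials $p_{m-1,0},\dots,p_{m-1,m}$
have nonnegative coefficients and their values at any $z \in \HH$ form a
$z$-fan. These values are nonzero, except for the last one when
$\theta_m = 0$.
\end{proposition}

\begin{proof}
For $m=1$ the polynomials are $1$ and $0$. Assume the statement for some
$m < n$. By (\ref{eq:rec}) and Lemma~\ref{lem:slide}, the polynomials
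$p_{m,0},\dots,p_{m,m}$ have nonnegative coefficients and their values at
$z$ are nonzero, with arguments $\gamma_0 \le \cdots \le \gamma_m \le
\gamma_0 + \varphi$, where $\varphi = \arg z$.

It remains to append $\theta = \theta_{m+1}$, which we may assume to be
nonzero. By condition (ii), it has nonnegative coefficients, $\theta(z)
\ne 0$ and $p_{m,0} \prec \theta$. Lemma~\ref{lem:HB} and complex
conjugation give $\theta(w)/p_{m,0}(w) \in K(w)$ for all nonreal $w$.
Taking $w = z$ and $w = 1/z$ and using (\ref{eq:sym}), we get
\[ \frac{\theta(z)}{p_{m,0}(z)} \in K(z), \qquad
   \frac{\theta(z)}{p_{m,m}(z)} = z \, \frac{\theta(1/z)}{p_{m,0}(1/z)}
   \in zK(1/z) = K(z). \]
So $\theta(z)$ has an argument in $[\gamma_0, \gamma_0 + \varphi]$ and
one in $[\gamma_m, \gamma_m + \varphi]$. The two differ by at most
$2\varphi < 2\pi$. Hence they coincide and lie in $[\gamma_m, \gamma_0 +
\varphi]$, as required.
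\end{proof}

\section{The main theorem}
\label{sec:main}

This section proves the following statement and deduces
Theorem~\ref{thm:AT} from it.

\begin{theorem} \label{thm:main}
Theorem~\ref{thm:AT} holds with {\rm (\ref{eq:c-a})} replaced by
\begin{equation} \label{eq:L-a}
L_i R_j \le L_j R_i \qquad (0 \le i < j < n)
\end{equation}
and with {\rm (\ref{eq:c-b})} replaced by
\begin{equation} \label{eq:L-b}
L_i R_j \ge L_j R_i \qquad (0 \le i < j < n).
\end{equation}
\end{theorem}

We keep the assumptions on $\fF$ and the $c_i$, abbreviate $p_i =
p_{n-1,i}$ and set
\[ s = \sum_{i=0}^{n-1} L_i \, p_i, \qquad
   t = \sum_{i=0}^{n-1} L_{n-1-i} \, p_i, \qquad
   a = s + L_n \theta_n + xt. \]
Both the real-rootedness of $a$ and the interlacing are instances of one
lemma.

\begin{lemma} \label{lem:key}
Let $g_0,\dots,g_{n-1} \ge 0$, not all zero, satisfy $g_i = g_{n-1-i}$
for all $i$ and $g_j L_i \le g_i L_j$ for all $i < j$. Then $g = \sum_i
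g_i p_i$ and $a$ are real-rooted, and $g \prec a$.
\end{lemma}

\begin{proof}
Fix $z \in \HH$ and let $\varphi = \arg z$. By
Proposition~\ref{prop:fan}, the numbers $p_0(z),\dots,p_{n-1}(z),
\theta_n(z)$ have arguments $\alpha_0 \le \cdots \le \alpha_n \le
\alpha_0 + \varphi$. By (S), the numbers $g(z), s(z), t(z)$ have
arguments $\gamma, \gamma_s, \gamma_t \in [\alpha_0, \alpha_{n-1}]$. They
are nonzero, except that $s = t = 0$ when $L_{n-1} = 0$, in which case we
take $\gamma_s = \gamma_t = \gamma$. Now
\[ \im \left( \overline{g(z)} \, s(z) \right) = \sum_{i<j}
   (g_i L_j - g_j L_i) \, |p_i(z) p_j(z)| \sin(\alpha_j - \alpha_i)
   \ge 0, \]
so $\gamma \le \gamma_s$. In the same formula for $t$, the coefficients
$g_i L_{n-1-j} - g_j L_{n-1-i}$ are nonpositive by the symmetry of the
$g_i$, so $\gamma_t \le \gamma$. Therefore,
\begin{equation} \label{eq:chain}
\gamma \ \le \ \gamma_s \ \le \ \alpha_n \ \le \ \gamma_t + \varphi
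\ \le \ \gamma + \varphi.
\end{equation}
The three middle terms are arguments of the three summands of $a(z) =
s(z) + L_n \theta_n(z) + zt(z)$. Each summand is nonzero unless it
vanishes identically. Thus (S) shows that $a(z)/g(z) \in K(z)$, and that
$a(z) \ne 0$ unless $a = 0$. Since $z \in \HH$ was arbitrary, $g$ and $a$
are real-rooted, and $g \prec a$ by Lemma~\ref{lem:HB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $b_i = R_i - L_i = L_n - L_{n-1-i} - L_i$ for $0 \le i < n$ and
$b = \sum_i b_i p_i$. Then $b_i = b_{n-1-i}$, so all $b_i$ are
nonnegative by assumption. By (\ref{eq:rec}),
\[ \dD_n(h) = L_n \theta_n + \sum_{i=0}^{n-1}
   \left( L_i + (L_n - L_i)x \right) p_i = a + xb. \]
By (\ref{eq:sym}), $\iI_n$ interchanges $s$ and $xt$ and fixes
$\theta_n$, while $\iI_{n-1}$ fixes $b$. So this is the symmetric
decomposition. By Proposition~\ref{prop:fan} it is nonnegative and, by
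(S), $b$ is real-rooted.

Lemma~\ref{lem:key} with all $g_i = 1$ applies because the $L_i$ weakly
increase, and shows that $a$ is real-rooted. If (\ref{eq:L-a}) holds and
$b \ne 0$, then the lemma also applies with $g_i = b_i$, because $b_i L_j
- b_j L_i = L_j R_i - L_i R_j$. It gives $b \prec a$, which is trivial
when $b = 0$.

(b) Replacing $h$ with $\iI_n(h)$ interchanges $L_i$ and $R_i$, so part
(a) applies to $\dD_n(\iI_n(h)) = a + xb$. By (\ref{eq:D}), $\dD_n$
preserves constant terms, so $a(0) = c_n = 0$. By (\ref{eq:sym}),
\[ \dD_n(h) = \iI_n(a + xb) = b + x \cdot (a/x). \]
This is the symmetric decomposition with respect to $n-1$, and it is
nonnegative and real-rooted. Under (\ref{eq:L-b}) we have $b \prec a$,
and deleting the largest root $0$ of $a$ gives $a/x \prec b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AT}]
For $0 \le i < j < n$,
\[ L_j R_i - L_i R_j = (L_j - L_i) R_i - L_i (R_j - R_i) =
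   \sum_{0 \le k \le i < \ell \le j}
   (c_\ell c_{n-k} - c_k c_{n-\ell}). \]
Hence (\ref{eq:c-a}) implies (\ref{eq:L-a}). When $c_n = 0$ the terms
with $k=0$ are nonpositive, so (\ref{eq:c-b}) implies (\ref{eq:L-b}).
\end{proof}

\section{Concluding remarks}
\label{sec:rem}

The formula for the imaginary part in Lemma~\ref{lem:key} is a case of
the Cauchy--Binet formula. It is the pointwise counterpart of the fact
that totally positive matrices preserve interlacing sequences; see
\cite[Chapter~3]{Fi06} and \cite[Section~4]{AW24}. The passage from
(\ref{eq:c-a}) to (\ref{eq:L-a}) is familiar in probability, where it
compares the likelihood ratio order with the reversed hazard rate order.
The choice $g_i = 1$ in the lemma also shows that $h(\partial\Gamma_n, x)
\prec a$ whenever $h$ has nonnegative coefficients.

We now return to the form of (\ref{eq:c-a}) and (\ref{eq:c-b}). These
inequalities compare the slopes of the vectors $(c_{n-i}, c_i)$ in the
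first quadrant. Such comparisons are transitive among nonzero vectors and
hold trivially when a vector is zero. So the inequalities with $j = i+1$
imply all the others, unless a zero vector separates two nonzero ones in
the given range of indices. In that case they do not suffice for either
part of Theorem~\ref{thm:AT}.

\begin{example} \label{ex:gap} \rm
Consider barycentric subdivision, which has the strong interlacing
property and $\theta_m = 0$ for all $m$ \cite[Example~7.1]{Ath22}. The
decompositions below are computed from (\ref{eq:rec}).

For $n = 5$, the polynomial $h = 1 + x^3 + x^5$ satisfies $L_i \le R_i$
and $c_i c_{n-i-1} = 0$ for all $i < n$. Here $\dD_5(h) = a + xb$ with
\[ a = 1 + 31x + 136x^2 + 136x^3 + 31x^4 + x^5, \qquad
   b = 4x + 16x^2 + 4x^3. \]
The root $0$ of $b$ exceeds all roots of $a$, so $b \not\prec a$.

For $n = 7$, the polynomial $h = 2x + x^3 + 2x^6$ satisfies $c_n = 0$,
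$L_i \ge R_i$ and $c_{i+1} c_{n-i} = 0$ for all $i < n$. The
decomposition of $\dD_7(h)$ with respect to $6$ is given by
\begin{align*}
a &= 8x + 160x^2 + 384x^3 + 160x^4 + 8x^5, \\
b &= 140 + 2604x + 9496x^2 + 9496x^3 + 2604x^4 + 140x^5.
\end{align*}
Both have degree five. The roots of $b$ have sum $-18.6$, which exceeds
the sum $-20$ of the roots of $a$, so again $b \not\prec a$.
\qed
\end{example}

Theorem~\ref{thm:main} is strictly stronger than Theorem~\ref{thm:AT},
even for positive coefficients.

\begin{example} \rm
For $n = 3$ and $h = 1 + 2x + x^2 + 6x^3$, the ratios $L_i/R_i$ are $1/6
< 3/7 < 4/9 < 1$. Thus Theorem~\ref{thm:main}~(a) gives an interlacing
decomposition, although (\ref{eq:c-a}) fails for $(i,j) = (1,2)$.
\qed
\end{example}

Athanasiadis and Tzanaki asked which $h$-vectors satisfy their ratio
conditions \cite[Questions~7.2 and~7.3]{AT21}. Theorem~\ref{thm:main}
suggests the following variant.

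\begin{question}
Which doubly Cohen--Macaulay complexes have $h$-vectors satisfying
{\rm (\ref{eq:L-a})}? Which triangulated balls have $h$-vectors
satisfying {\rm (\ref{eq:L-b})}?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ath22}
C.A.~Athanasiadis,
\emph{Face numbers of uniform triangulations of simplicial complexes},
Int. Math. Res. Not. IMRN {\bf 2022}, 15756--15787; arXiv:2003.13372.

\bibitem{AT21}
C.A.~Athanasiadis and E.~Tzanaki,
\emph{Symmetric decompositions, triangulations and real-rootedness},
Mathematika {\bf 67} (2021), 840--859. Statements are quoted from the
version of March 2021, arXiv:2103.03639.

\bibitem{AW24}
C.A.~Athanasiadis and D.G.~Wagner,
\emph{Veronese sections and interlacing matrices of polynomials and
formal power series}, arXiv:2404.12989.

\bibitem{Bra15}
P.~Br\"and\'en,
\emph{Unimodality, log-concavity, real-rootedness and beyond},
in Handbook of Enumerative Combinatorics, CRC Press, 2015, pp.~437--483.

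\bibitem{BS21}
P.~Br\"and\'en and L.~Solus,
\emph{Symmetric decompositions and real-rootedness},
Int. Math. Res. Not. IMRN {\bf 2021}, 7764--7798; arXiv:1808.04141.

\bibitem{BW08}
F.~Brenti and V.~Welker,
\emph{$f$-vectors of barycentric subdivisions},
Math. Z. {\bf 259} (2008), 849--865.

\bibitem{Fi06}
S.~Fisk,
\emph{Polynomials, roots, and interlacing}, arXiv:math/0612833.

\bibitem{LM26}
Y.~Liu and J.~Mao,
\emph{Total positivity of transformation matrices for uniform
subdivisions}, arXiv:2607.01577.

\bibitem{MW24}
L.~Mu and V.~Welker,
\emph{Total positivity and two inequalities by Athanasiadis and Tzanaki},
arXiv:2404.03500.

\bibitem{RS02}
Q.I.~Rahman and G.~Schmeisser,
\emph{Analytic Theory of Polynomials}, Oxford University Press, 2002.

\bibitem{SV15}
C.D.~Savage and M.~Visontai,
\emph{The $\mathbf{s}$-Eulerian polynomials have only real roots},
Trans. Amer. Math. Soc. {\bf 367} (2015), 1441--1466.

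\bibitem{Sta87}
R.P.~Stanley,
\emph{Generalized $h$-vectors, intersection cohomology of toric
varieties, and related results}, in Commutative Algebra and
Combinatorics, Adv. Stud. Pure Math. {\bf 11}, 1987, pp.~187--213.

\bibitem{Stap09}
A.~Stapledon,
\emph{Inequalities and Ehrhart $\delta$-vectors},
Trans. Amer. Math. Soc. {\bf 361} (2009), 5615--5626.

\end{thebibliography}

\end{document}
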